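\documentclass{article}
\usepackage{amsmath,amssymb,parskip,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\partial}
\newcommand{\td}{\tilde d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\AdS}{\mathrm{AdS}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Aretakis Instability of Extremal Black Branes\\ Beyond the Near-Horizon Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that non-dilatonic extremal black $p$-branes exhibit the Aretakis instability on the full asymptotically flat spacetime, for all $(D,p)$ with $p\geq1$. For each spherical harmonic of a massless scalar with smooth, compactly supported data, we find the leading late-time term of every transverse derivative on the horizon. The exponent is the one predicted by the $\AdS_{p+2}$ throat, and the amplitude is an explicit conserved charge. For integer scaling dimension this charge localises on the horizon, giving an Aretakis conservation law for branes. Data supported away from the horizon then miss the near-horizon rate. For a class of modes that includes those of the D3- and M5-branes with $\ell\geq2$, we show that the growth is weaker by exactly $p+1$ powers of null time. The results also hold for gravitational tensor perturbations.
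\end{abstract}

\section{Introduction}

A degenerate horizon has no redshift with which to damp the gradients of a field. The best known consequence is the \textbf{Aretakis instability} \cite{Aretakis}: a massless scalar decays on the horizon of an extremal Reissner--Nordstr\"om (RN) black hole, while one transverse derivative is conserved and higher ones grow. For black holes this is now understood in detail. Precise asymptotics on the full RN exterior were found numerically in \cite{LMRT} and proven in \cite{AAG}, and there are extensions to charged fields and rotating backgrounds \cite{Gajic,FGW}. The exponents can be anticipated from the scaling symmetry of the throat \cite{GZ}, but whether they are realised depends on the data. For instance, data supported away from the RN horizon decay one power faster \cite{LMRT,AAG}.

Much less is known about extremal black $p$-branes in $D$ dimensions. Conserved charges in the near-horizon geometry were found for $D-p=4$ in \cite{CPS}. Chen and Kov\'acs \cite{CK} treated general $(D,p)$ by expanding in normalisable modes of the $\AdS_{p+2}$ throat. They argued that the $k$-th transverse derivative of a field of scaling dimension $\Delta$ behaves as $v^{k-\Delta}$ at late null time $v$. They left the matching to the full spacetime open, and remarked that a general brane did not seem to have conservation laws. More recently, charges were constructed on D3-branes for fields that do not depend on the spatial worldvolume coordinates \cite{ABCR}.

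To our knowledge, the late-time behaviour on the horizon of the asymptotically flat brane has not been determined. The throat alone cannot settle it. It has a reflecting boundary which the brane lacks, and the corrections to it begin at order $p+1$ in the distance from the horizon, which is where the instability of a scalar is first expected to appear.

In this work, we solve the problem on the full spacetime. Let $d=p+1\geq2$ and $\td=D-d-2\geq1$. Let $Y_\ell$ be a spherical harmonic, and let $\phi$ be the retarded solution of $\Box(\phi Y_\ell)=-JY_\ell$. The source $J$ is smooth and compactly supported, and may straddle the future horizon $\cH$. This includes the initial value problem with compactly supported data. The scaling dimension is $\Delta=d+d\ell/\td$. We will prove that, in the ingoing coordinates $(v,\hat r,\eta)$ of \eqref{gnc}, there is an $\epsilon>0$ such that for every $k\geq0$
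\begin{equation}
\pp_{\hat r}^k\phi\big|_{\cH}=c_\Delta Q\left(-\frac12\right)^{k}\frac{\Gamma(\Delta+k)}{\Gamma(\Delta)}\frac{v^{k-\Delta}}{\cosh^\Delta\eta}+O(v^{k-\Delta-\epsilon}).
\label{main}
\end{equation}
The amplitude is given by
\begin{equation}
c_\Delta=\frac{\pi^{1-d/2}}{2^\Delta\Gamma(\Delta-\frac d2+1)},\qquad Q=\int\Psi J\,\dd V,\qquad \Psi=(1-\rho^d)^{\Delta/d}\frac{\rho_+^{-\Delta}}{\Gamma(1-\Delta)},
\label{charge}
\end{equation}
where $\rho$ is the warp factor of the worldvolume. The distribution $\Psi$ is a non-zero static solution for every $\Delta$, so $Q\neq0$ for generic data. For integer $\Delta$ it is supported on $\cH$, and $Q$ is an \textbf{Aretakis charge} of the full brane.

For integer $\Delta$, then, \textbf{perturbations from afar} have $Q=0$ and do not attain the near-horizon rate. This affects the $s$-wave on every brane, and every $\ell$ on the D3- and M5-branes. Suppose that $J$ is supported away from $\cH$, that $\Delta$ is an integer, and that $d$ is even, $\ell\geq1$ and $2\ell+\td>d$. We will prove that
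\begin{equation}
\pp_{\hat r}^k\phi\big|_{\cH}=\tilde Q\,\mathcal P_k(\cosh^2\eta)\frac{v^{k-\Delta-d}}{\cosh^{\Delta+d}\eta}+O(v^{k-\Delta-d-\epsilon}),\qquad \tilde Q=\int(\rho^{-d}-1)^{\Delta/d}J\,\dd V,
\label{afar}
\end{equation}
where $\mathcal P_k$ is a non-zero polynomial independent of $J$. This tail is generated by the leading correction to the throat.

Several of our tools are borrowed. Aretakis growth was extracted from low-frequency Green functions in \cite{CGZ}, and from the AdS propagator in \cite{GRZ}. We average over planes as in the Radon transform description of radiation fields \cite{LP}, perturb around Bessel functions as in \cite{DSS}, and evaluate AdS integrals through ordinary differential equations in the spirit of \cite{DFR}.

\subsection*{Organisation}

Section \ref{sec:branes} sets up the geometry and the wave equation. In section \ref{sec:aretakis} we construct the charge and derive \eqref{main}. We derive \eqref{afar} in section \ref{sec:afar}, and apply both results to gravitational perturbations in section \ref{sec:grav}. The estimates on which these derivations rest are proven in appendices \ref{app:radial} and \ref{app:born}.

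\subsection*{Conventions}

The signature is mostly plus and the AdS length is $1$. We write $\nu=\Delta-d/2$ and $\mu=\ell+\td/2$, so that $2\nu\geq\Delta\geq d$. The constant $\epsilon>0$ is small, $K$ is large, and both may change from line to line. All estimates are for fixed $\ell$, and are locally uniform in the label of the horizon generator. The distribution $\rho_+^{-\Delta}/\Gamma(1-\Delta)$ is defined by analytic continuation. It is entire in $\Delta$, and equals $\delta^{(\Delta-1)}(\rho)$ at positive integers.

\section{Extremal Black Branes}\label{sec:branes}

\subsection{The Geometry}

The non-dilatonic extremal brane, with either electric or magnetic charge, has the metric \cite{GHT}
\begin{equation}
\dd s^2=\rho^2\eta_{\alpha\beta}\dd x^\alpha\dd x^\beta+N^2\frac{\dd\rho^2}{\rho^2}+r^2\dd\Omega^2_{\td+1},\qquad \rho^d=1-\Big(\frac{r_0}{r}\Big)^{\td},\quad N=\Big(\frac r{r_0}\Big)^{\td+1},
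\end{equation}
with $r_0=\td/d$. Define a tortoise coordinate by $\dd z=-N\dd\rho/\rho^2$. The horizon is at $z=+\infty$ and flat infinity is at $z=-\infty$. No logarithm arises at the horizon because $d\geq2$. We can therefore fix the integration constant so that, with $\zeta=1/z$,
\begin{equation}
\frac\rho\zeta=1-\frac{\td+1}{p\td}\,\zeta^d+\dots
\label{rhozeta}
\end{equation}
is a convergent series in $\zeta^d$. For $z>0$ the metric is then exactly
\begin{equation}
\dd s^2=(\rho/\zeta)^2\,\dd s^2_{\AdS}+r^2\dd\Omega^2_{\td+1},\qquad \dd s^2_{\AdS}=z^{-2}(\eta_{\alpha\beta}\dd x^\alpha\dd x^\beta+\dd z^2).
\end{equation}
Any chart that is regular on the Poincar\'e horizon of AdS is thus regular on the horizon of the brane. This is the analytic extension of \cite{GHT}.

\subsection{Coordinate Charts}

We will mostly use \textbf{embedding coordinates} $P=(X^\alpha,w,\zeta)$, where
\begin{equation}
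X^\alpha=\zeta x^\alpha,\qquad w=-\tfrac12\zeta\,(x\cdot x+z^2),\qquad P\cdot P'=X\cdot X'+w\zeta'+\zeta w'.
\end{equation}
AdS is the quadric $P\cdot P=-1$. Near $\cH=\{\zeta=0,\,X^0>0\}$ we write $X=\sqrt{1+2w\zeta}\;n$, where $n$ lies on the unit hyperboloid $\mathbb H^p$ and labels the generators. In the chart $(w,\zeta,n)$,
\begin{equation}
\cL\equiv\Box_{\AdS}-\Delta(\Delta-d)=2\pp_w\pp_\zeta+(E+\Delta)(E+d-\Delta)+\frac{\nabla_n^2}{1+2w\zeta},
\label{L}
\end{equation}
with $E=w\pp_w+\zeta\pp_\zeta$.

The results are stated in the \textbf{ingoing coordinates} of \cite{CPS,CK}, now built from $\zeta$:
\begin{equation}
\zeta=\hat r\cosh\eta,\qquad t=v+\frac1{\hat r},\qquad \vec x=\frac{\tanh\eta}{\hat r}\,\vec\omega,\qquad |\vec\omega|=1.
\label{gnc}
\end{equation}
Here $\pp_v$ is the static Killing field, and $\pp_{\hat r}$ is a transverse null vector that commutes with it. One finds
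\begin{equation}
w=v\cosh\eta\,\big(1+\tfrac12\hat rv\big),
\label{wv}
\end{equation}
while $n$ depends only on $(\hat rv,\eta,\vec\omega)$.

\subsection{The Wave Equation}

Let $A=(\rho^pN)^{1/2}$, $\chi=A\phi$ and $F=\rho^2AJ$. The wave equation becomes
\begin{equation}
(\pp_\alpha\pp^\alpha+\pp_z^2-V)\chi=-F,\qquad V=\frac{A''}{A}+\frac{\rho^2}{r^2}\,\ell(\ell+\td).
\label{flat}
\end{equation}
At the horizon end and the flat end respectively,
\begin{equation}
V=\frac{\nu^2-\frac14+U}{z^2},\quad U=\sum_{i\geq1}U_i\zeta^{id},\qquad\qquad V=\frac{\mu^2-\frac14}{z^2}+O\Big(\frac{\log|z|}{|z|^3}\Big).
\label{V}
\end{equation}
The potential extends holomorphically, with the same asymptotics, to a region $|\operatorname{Im}z|<\epsilon(1+|z|)$. Near the horizon it is better to use $\varphi=z^{p/2}\chi=(1+O(\zeta^d))\phi$ and $S=z^{2+p/2}F$, which are smooth across $\cH$ and satisfy
\begin{equation}
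(\cL-U)\varphi=-S.
\label{ads}
\end{equation}

The static solutions of \eqref{flat} are
\begin{equation}
\psi_H=A(\rho^{-d}-1)^{1-\Delta/d},\qquad \psi_\infty=A(\rho^{-d}-1)^{\Delta/d}=z^{\nu+1/2}\sum_{m\geq0}e_m\zeta^{md},
\label{static}
\end{equation}
with $e_0=1$ and Wronskian $2\nu$. They behave as $\psi_H\simeq z^{1/2-\nu}$ at the horizon and $\psi_\infty\propto|z|^{1/2-\mu}$ at flat infinity. The measure in \eqref{charge} is $\dd V=\rho^{d+1}N\,\dd^dx\,\dd z$, continued across $\cH$.

Only the part of $J$ on or outside $\cH$ can affect the solution there. After a time translation, which does not change \eqref{main} or \eqref{afar}, we may assume that the exterior parts of $J$ and $\phi$ are supported in the cone $t>\sqrt{\vec x^2+z^2}$. Near $\cH$ this means $w>0$. In the rest frame of $n$, the past of a horizon point $(w,n)$ is $t\leq z+w$. Its intersection with the cone has compact closure in the extended spacetime, so $\phi$ is smooth up to $\cH$ by standard local theory.

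\section{The Aretakis Instability}\label{sec:aretakis}

We first discuss the charge. We then express the field on the horizon through a radial problem, transport this information to the transverse derivatives, and assemble \eqref{main}.

\subsection{The Conserved Charge}

On functions of $\rho$ alone, the wave equation reads
\begin{equation}
\rho\pp_\rho(\rho\pp_\rho+d)\Psi=\frac{\Delta(\Delta-d)}{(1-\rho^d)^2}\Psi.
\end{equation}
The function $\Psi$ in \eqref{charge} solves this across $\rho=0$ for $\re\Delta<-2$. By analytic continuation it is a distributional solution for all $\Delta$. The current $\Psi\nabla\phi-\phi\nabla\Psi$ therefore has divergence $-\Psi J$. For an initial value problem, $J$ is obtained by cutting off the solution just after the initial slice, and $Q$ is the Klein--Gordon product of $\Psi$ with the data.

For integer $\Delta$ we have $\Psi=(1-\rho^d)^{\Delta/d}\delta^{(\Delta-1)}(\rho)$. The flux through a surface of constant $w$ then collapses to a horizon cut,
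\begin{equation}
H(w)=2(-1)^{\Delta-1}\int_{\mathbb H^p}\dd n\,\big[\pp_\zeta^\Delta\phi+\text{terms with fewer $\zeta$-derivatives}\big]_{\zeta=0}.
\end{equation}
The cuts are non-compact, but there is no flux at their ends: after a further time translation by $T>0$, the solution on $\cH$ is supported in $w\geq Tn^0$. Hence $H(w)=-Q$ on every cut later than the source. This is an exact conservation law on the full brane.

\subsection{The Field on the Horizon}

For a function $\Phi$ near $\cH$, let $\Phi_k(w,n)$ be the coefficient of $\zeta^k$ in its Taylor series, and let $\hat\Phi_k=\int e^{-\sigma w}\Phi_k\,\dd w$.

Fix $n$ and go to its rest frame. The average $\bar\chi=\int\dd^px\,\chi$ satisfies $(-\pp_t^2+\pp_z^2-V)\bar\chi=-\bar F$. Put $t=z+u$ and $\vec x=\sqrt z\,\vec\xi$, so that $w=u+\frac12\zeta u^2-\frac12\xi^2$ and $\vec X=\sqrt\zeta\,\vec\xi$. Then, as $z\to\infty$ at fixed $u$,
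\begin{equation}
\bar\chi=\int\dd^p\xi\;\varphi\;\longrightarrow\;\int\dd^p\xi\;\varphi_0\big(u-\tfrac12\xi^2,n\big).
\label{abel}
\end{equation}
The potential is integrable, and $\int|\bar F|\dd z$ grows at most polynomially in $u$. D'Alembert's formula and Gr\"onwall's inequality thus bound $\bar\chi$ and its $t$-derivatives by $Ke^{Ku}$. The Abel transform in \eqref{abel} is inverted by a multiple of $\pp_u^{p/2}$, so $\varphi_0$ obeys a similar bound. We may therefore take Laplace transforms for large $\re\sigma$. The right-hand side of \eqref{abel} becomes $(2\pi/\sigma)^{p/2}\hat\varphi_0$.

Let $f_H$ and $f_\infty$ solve $f''=(V+\sigma^2)f$, with $f_H\simeq e^{-\sigma z}$ at the horizon, $f_\infty\propto e^{\sigma z}$ at flat infinity, and $f_Hf_\infty'-f_H'f_\infty=1$. The Laplace transform of $\bar\chi$ in $t$ is $\int f_H(z_>)f_\infty(z_<)\hat F\,\dd z'$. Multiplying by $e^{\sigma z}$ and sending $z\to\infty$ gives
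\begin{equation}
\hat\varphi_0(\sigma,n)=\Big(\frac\sigma{2\pi}\Big)^{p/2}\int f_\infty\,\hat F\,\dd z,\qquad \hat F=\int\dd^dx\;e^{\sigma n\cdot x}F.
\label{horizon}
\end{equation}

We will need two pieces of notation.
\begin{itemize}
\item We write $\Phi=\cO(w^{-q})$ if, for every $k$, $\Phi_k$ and all its derivatives under $w\pp_w$ and $\nabla_n$ are $O(w^{k-q})$ as $w\to\infty$.
\item We write $\hat\Phi_k=\cO(\sigma^q)$ if $\hat\Phi_k$ is holomorphic for $\re\sigma>0$, and if it and all its derivatives under $\sigma\pp_\sigma$ and $\nabla_n$ extend continuously to $\re\sigma\geq0$, $\sigma\neq0$, are $O(|\sigma|^q)$ for $|\sigma|\leq1$, and decay rapidly at large $|\sigma|$. Explicit terms displayed alongside $\cO(\sigma^q)$ refer to $|\sigma|\leq1$ only.
\end{itemize}
Expansions in $\sigma$ can be inverted term by term at large $w$:
\begin{equation}
\sigma^a\mapsto\frac{w^{-a-1}}{\Gamma(-a)},\qquad \sigma^i\log\sigma\mapsto\frac{(-1)^{i+1}i!}{w^{i+1}}\quad(i\in\mathbb N_{\geq0}),\qquad \cO(\sigma^q)\mapsto O(w^{-q-1}).
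\label{invert}
\end{equation}
To see this, multiply the explicit terms by the transform of a bump function equal to $1+O(\sigma^K)$, and subtract them. Integrate the remainder along the imaginary axis, indented by a semicircle of radius $1/w$. The semicircle contributes $O(w^{-q-1})$, and so does the rest after repeated integration by parts. The same applies to derivatives.

\subsection{Transverse Derivatives}

By \eqref{L}, the equation $\cL\Phi=T$ is equivalent on $\cH$ to the recursion
\begin{equation}
2(k+1)\pp_w\Phi_{k+1}=T_k-(w\pp_w+k+\Delta)(w\pp_w+k+d-\Delta)\Phi_k-\sum_{i=0}^k(-2w)^i\nabla_n^2\Phi_{k-i}.
\label{transport}
\end{equation}
For retarded solutions there are no integration constants, and we may replace $\pp_w\to\sigma$ and $w\to-\pp_\sigma$.

Say that $\Phi$ has \textbf{order} $q$ if $\hat\Phi_k=\cO(\sigma^{q-k})$ for all $k$. Multiplication by $\zeta^j$ raises the order by $j$, and a compactly supported source has order $0$. Induction on \eqref{transport} gives two rules.
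\begin{enumerate}
\item[(i)] If $\hat\Phi_0=\cO(\sigma^q)$ and $\cL\Phi$ has order $q$, then $\Phi$ has order $q$.
\item[(ii)] If $\hat\Phi_0=C\sigma^{\Delta-1}+\cO(\sigma^{\Delta-1+\epsilon})$ with $C$ independent of $n$, and $(\cL-U)\Phi$ has order $\Delta-1+\epsilon$, then
\begin{equation}
\Phi=\frac{C}{\Gamma(1-\Delta)}\,w^{-\Delta}+\cO(w^{-\Delta-\epsilon}).
\end{equation}
\end{enumerate}
For (ii), note that $C\sigma^{\Delta-1}$ is annihilated by $w\pp_w+\Delta$ and by $\nabla_n^2$. It enters the recursion only through $U$, which raises its order by at least $d$. Hence $\hat\Phi_k=\cO(\sigma^{\Delta-1-k+\epsilon})$ for $k\geq1$, and \eqref{invert} applies.

\subsection{Aretakis Scaling}

We now show that
\begin{equation}
\varphi=c_\Delta Q\,w^{-\Delta}+\cO(w^{-\Delta-\epsilon}).
\label{profile}
\end{equation}
By a partition of unity, it is enough to treat two kinds of source.

Suppose first that $J$ is supported away from $\cH$. In appendix \ref{app:radial} we show that, on compact ranges of $z$,
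\begin{equation}
(\sigma/2\pi)^{p/2}f_\infty=c_\Delta\sigma^{\Delta-1}\big(\psi_\infty+O(\sigma^\epsilon)\big).
\label{low}
\end{equation}
Rule (ii) then applies to \eqref{horizon}, with $C=c_\Delta\int\psi_\infty F\,\dd^dx\,\dd z=c_\Delta\tilde Q$. This gives \eqref{profile}.

Now suppose that $J$ is supported close to $\cH$. The integral $\int\psi_\infty F$ diverges, and $\hat\varphi_0$ contains terms larger than $\sigma^{\Delta-1}$. These could produce faster growth in \eqref{transport}, so we must account for them exactly. We do so with a finite Born series in $U$ around global AdS. Let $M=\lfloor(\Delta-1)/d\rfloor$, so that
\begin{equation}
Md\leq\Delta-1<(M+1)d,\qquad Md<2\nu.
\end{equation}
In appendix \ref{app:born} we construct smooth retarded solutions of
\begin{equation}
\cL\varphi^{(0)}=-S,\qquad \cL\varphi^{(m)}=\sum_{i=1}^mU_i\zeta^{id}\varphi^{(m-i)}\quad(1\leq m\leq M),
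\label{born}
\end{equation}
and show that
\begin{equation}
\varphi^{(m)}=c_\Delta e_m\,w^{-\Delta}\int\zeta^{md}\frac{\zeta_+^{-\Delta}}{\Gamma(1-\Delta)}\,S\,\dd V_{\AdS}+\cO(w^{-\Delta-1}).
\label{borntail}
\end{equation}
Their horizon values are given by \eqref{horizon}, with $f_\infty$ replaced by its $m$-th Born approximant $f_m$. Let $\Phi=\varphi-\sum_{m\leq M}\varphi^{(m)}$. In appendix \ref{app:radial} we prove that
\begin{align}
\hat\varphi_0^{(m)}&=\cO(\sigma^{md-\epsilon}),\label{crude}\\
\hat\Phi_0&=c_\Delta\sigma^{\Delta-1}\int\Big(\psi_\infty-\sum_{m\leq M}e_mz^{\nu+1/2-md}\Big)F\,\dd^dx\,\dd z+\cO(\sigma^{\Delta-1+\epsilon}).\label{rem}
\end{align}
By \eqref{crude}, rule (i) and induction, $\varphi^{(m)}$ has order $md-\epsilon$. It follows that
\begin{equation}
(\cL-U)\Phi=\sum_{m\leq M}\;\sum_{i>M-m}U_i\zeta^{id}\varphi^{(m)}
\end{equation}
has order $(M+1)d-\epsilon>\Delta-1$, and rule (ii) applies to $\Phi$. Comparing with \eqref{static}, we see that \eqref{borntail} supplies the terms $m\leq M$ in the expansion of $Q$, while \eqref{rem} supplies the locally integrable remainder. This proves \eqref{profile}.

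Finally, $\phi$ differs from $\varphi$ by $\cO(w^{-\Delta-d})$. The vector $v^{-1}\pp_{\hat r}$ is a combination of $w^{-1}\pp_\zeta$, $w\pp_w$ and $\nabla_n$, with coefficients smooth in $(\hat rv,\eta,\vec\omega)$. We may therefore differentiate \eqref{profile} using \eqref{wv}, which gives \eqref{main}.

As a check, formally setting $p=\ell=0$ gives $c_1=1$ and $\phi\simeq-2(\pp_{\hat r}\phi)/v$, the known RN tail \cite{LMRT,AAG}. Note also that \eqref{main} gives a lower bound for data containing arbitrarily many harmonics, by projection onto $\ell=0$. On every brane, generic smooth data have a $(p+1)$-th transverse derivative that does not decay, and a $(p+2)$-th derivative that grows at least linearly.

\section{Perturbations from Afar}\label{sec:afar}

We now assume the hypotheses of \eqref{afar}. Then $\nu$ is an integer, and both $2\nu$ and $2\mu$ exceed $d$.

We first need the leading correction to the throat. From \eqref{rhozeta} and \eqref{static}, $e_1=(D-2)\Delta/(pd\td)$. The static equation gives $U_1=d(d-2\nu)e_1$, so that
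\begin{equation}
U_1=-\frac{2(D-2)}{p\td}\,\Delta(\Delta-d)\neq0.
\end{equation}
In appendix \ref{app:log} we refine \eqref{low} to
\begin{equation}
(\sigma/2\pi)^{p/2}f_\infty=c_\Delta\sigma^{\Delta-1}\big[\text{polynomial in }\sigma^2+\gamma\,\sigma^d\log\sigma\;\psi_\infty+O(\sigma^{d+\epsilon})\big].
\label{loglow}
\end{equation}
Here $\gamma$ is the coefficient of $\lambda^d$ in $U_1I_\nu(\lambda)K_\nu(\lambda)$, namely
\begin{equation}
\gamma=\frac{U_1}{2\nu}\,\frac{(\frac12)_{d/2}}{(d/2)!\,(1+\nu)_{d/2}(1-\nu)_{d/2}}\neq0.
\end{equation}
For the D3-brane this is $\gamma=-1/[4\nu(\nu^2-1)]$. In that case the radial equation is Mathieu's equation \cite{GH}, whose Floquet exponent is indeed $\nu+\gamma\sigma^4+\dots$.

Since $\hat F$ is entire in $\sigma n$, equation \eqref{horizon} becomes
\begin{equation}
\hat\varphi_0=\sigma^{\Delta-1}\big[\Pi(\sigma n)+c_\Delta\gamma\,\tilde Q\,\sigma^d\log\sigma\big]+\cO(\sigma^{\Delta-1+d+\epsilon}),
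\end{equation}
with $\Pi$ a polynomial. The first term leaves no tail in any transverse derivative. Indeed, $\pp^\alpha=-n^\alpha\pp_w$ on $\cH$, so this term is the horizon value of $\Pi(-\pp)\,\delta^{(\Delta-1)}(w)$. That distribution is annihilated by $\cL$ and supported at $w=0$.

Subtract it from $\varphi$ and call the result $\Phi$. Then $\cL\Phi=U\varphi$ near $\cH$. By the proof of rule (ii), the $k$-th coefficient of $U\varphi$ has transform $\delta_{kd}\,c_\Delta U_1\tilde Q\,\sigma^{\Delta-1}+\cO(\sigma^{\Delta-1+d-k+\epsilon})$. The recursion \eqref{transport} now gives
\begin{equation}
\hat\Phi_k=c_\Delta\tilde Q\,\sigma^{\Delta-1+d-k}(\gamma_k\log\sigma+\gamma_k')+\cO(\sigma^{\Delta-1+d-k+\epsilon}),\qquad\gamma_0=\gamma,
\end{equation}
with constants independent of $n$ and $J$. The factor $w\pp_w+k+\Delta$ multiplies $\gamma_k$ by $2k-d$, so $\gamma_k=0$ for $k>d/2$. Logarithms thus accompany only non-negative integer powers of $\sigma$, and \eqref{invert} yields
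\begin{equation}
\varphi=\tilde Q\sum_{j\geq0}\beta_j\,\zeta^jw^{j-\Delta-d}+\cO(w^{-\Delta-d-\epsilon}),\qquad\beta_0=(-1)^\Delta\,\Gamma(\Delta+d)\,c_\Delta\gamma,
\end{equation}
as a Taylor series in $\zeta$. In the chart \eqref{gnc}, the $j$-th term is proportional to $(\hat rv)^j\cosh^{2j-\Delta-d}\eta$. This proves \eqref{afar}, with
\begin{equation}
\mathcal P_k(0)=(-1)^\Delta\,c_\Delta\gamma\left(-\tfrac12\right)^k\Gamma(\Delta+d+k)\neq0.
\end{equation}
When $\tilde Q\neq0$, the rate is therefore attained for each $k$ at all but finitely many values of $\eta$.

\section{Perturbing the Brane Itself}\label{sec:grav}

The instability does not require a probe field. For $\td\geq2$, the sphere carries transverse traceless harmonics $\mathbb T_{ij}$ with $\ell\geq2$. Consider the gauge-invariant perturbation $\delta g_{ij}=r^2\phi\,\mathbb T_{ij}$, with the form field unperturbed.

The form field, its dual and the mixed components of its stress tensor depend on the metric of the sphere only through the volume form, which is unchanged. On any warped product with a round sphere, the only non-zero component of the linearised mixed Einstein tensor is \cite{KIS}
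\begin{equation}
\delta G^i{}_j=-\frac12\Big[\Box_B+(\td+1)\frac{\nabla r\cdot\nabla}{r}-\frac{\ell(\ell+\td)}{r^2}\Big]\phi\;\mathbb T^i{}_j,
\end{equation}
where $\Box_B$ is the wave operator of the base. This is exactly the scalar equation that we have solved, and the data for $\phi$ are unconstrained. Equations \eqref{main} and \eqref{afar} therefore describe solutions of the linearised field equations on the full spacetime.

For the M2-, D3- and M5-branes, the $k$-th transverse derivative of a tensor mode generically behaves as follows.
\begin{center}
\begin{tabular}{lcc}
 & Data crossing $\cH$ & Data away from $\cH$\\ \hline
M2, odd $\ell$ & $v^{k-3-\ell/2}$ & $v^{k-3-\ell/2}$\\
M2, even $\ell$ & $v^{k-3-\ell/2}$ & $O(v^{k-3-\ell/2-\epsilon})$\\
D3 & $v^{k-4-\ell}$ & $v^{k-8-\ell}$\\
M5 & $v^{k-6-2\ell}$ & $v^{k-12-2\ell}$
\end{tabular}
\end{center}

\section{Concluding Remarks}

We have established the scaling proposed in \cite{CK} on the asymptotically flat brane, for scalars and tensor perturbations, and have found its amplitude and its profile along the horizon. A single static distribution controls the answer. It extends over the exterior for non-integer $\Delta$, and collapses to a horizon conservation law for integer $\Delta$. In the latter case, the near-horizon rate is attained only by data that reach the horizon.

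Several questions remain. Our errors are not uniform in $\ell$, or as $\eta\to\infty$. For integer $\Delta$ outside the hypotheses of \eqref{afar}, we have only an upper bound for perturbations from afar. We have also not treated the coupled scalar and vector sectors of gravitational perturbations, which contain the smallest dimensions found in \cite{CK}. These would require a version of appendix \ref{app:radial} for systems of equations. Finally, everything here is linear.

\appendix

\section{The Radial Equation}\label{app:radial}

Throughout this appendix, $\re\sigma\geq0$ and $\lambda=\sigma z$.

\subsection{Jost Solutions}

For $U=0$, the solutions are $h=\sqrt{2\lambda/\pi}\,K_\nu(\lambda)$ and $f_0=\sqrt{\pi z/2\sigma}\,I_\nu(\lambda)$. The function $K_\nu$ has no zeros in this half-plane, so $|h|$ is comparable to $e^{-\re\lambda}\min(1,|\lambda|)^{1/2-\nu}$. Writing $f_H=hb$, we have
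\begin{equation}
b(z)=1+\int_z^\infty\cK(z,y)\,\frac{U(1/y)}{y^2}\,b(y)\,\dd y,\qquad
\frac{\cK}{y}=I_\nu K_\nu(\sigma y)-K_\nu(\sigma y)^2\frac{I_\nu(\lambda)}{K_\nu(\lambda)}.
\label{volterra}
\end{equation}
The Bessel asymptotics give $|\cK|\lesssim\min(y,1/|\sigma|)$. Assign degree $i$ to $U_i$, and let $b_i$ be the part of the Neumann series of degree $i$. For $i\geq1$ and all $z>0$,
\begin{equation}
|b_i|\lesssim z^{-id}\min(1,1/|\lambda|).
\label{bi}
\end{equation}
Choose $z_1$ large enough that $|b-1|<\frac12$ for $z\geq z_1$. In that region the sum of all terms of degree at least $i$ also obeys \eqref{bi}, and the same holds for the expansion of $b^{-2}$. ``Close to $\cH$'' in section \ref{sec:aretakis} means $\zeta<1/z_1$. The same Volterra equation, with $\mu$ in place of $\nu$, gives the Jost solution at the flat end.

As $\sigma\to0$, the kernel $\cK/y$ approaches its limit with error $O(|\sigma y|^\epsilon)$. This is integrable against both tails in \eqref{V}. On compact sets, and together with $z$-derivatives, we thus have
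\begin{equation}
f_H=\frac{2^\nu\Gamma(\nu)}{\sqrt{2\pi}}\,\sigma^{1/2-\nu}\big(\psi_H+O(\sigma^\epsilon)\big),
\end{equation}
while the other Jost solution is proportional to $\psi_\infty+O(\sigma^\epsilon)$. Dividing by their Wronskian gives \eqref{low}.

This Wronskian has no zeros for $\sigma\neq0$. For $\re\sigma>0$, a zero would be a bound state of $-\pp_z^2+V$, which is non-negative since $\psi_\infty>0$. For imaginary $\sigma$, a zero would violate flux conservation. At large $|\sigma|$ the Wronskian of the unit-normalised solutions is $2\sigma+O(1)$, because $V$ is integrable. Hence $|f_\infty|\lesssim e^{\re\lambda}$ for $|\sigma|\geq1$.

\subsection{Born Approximants}

For $z\geq z_1$, reduction of order gives
\begin{equation}
f_\infty=hb\left[\frac{f_\infty(z_1)}{f_H(z_1)}+\int_{z_1}^z\frac{\dd y}{(hb)^2}\right].
\label{reduction}
\end{equation}
For $m\leq M$, define $f_m$ as the part of degree $m$ in the formal expansion of $hb\int_0^z(hb)^{-2}\dd y$. The integrals converge at $y=0$ because $md<2\nu$. Introduce the weights
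\begin{equation}
B_q=e^{\re\lambda}\begin{cases}|\sigma|^{\nu-1/2}z^{\nu+1/2-q}&|\lambda|\leq1,\\ |\sigma|^{q-1}&|\lambda|\geq1.\end{cases}
\end{equation}
They satisfy $z^{-q'}B_q\leq B_{q+q'}$ for $q'\geq0$, and they decrease with $q$ when $|\sigma|\leq1\leq z$.

Suppose that $|R|\lesssim y^{-q}\min(1,1/|\sigma y|)$ with $0<q<2\nu$. Splitting the integral at $y=1/|\sigma|$ shows that $|h|\int_0^z|h^{-2}R|\,\dd y\lesssim B_q$. Together with $|f_0|\lesssim B_0$, this gives the first of the bounds
\begin{equation}
|f_m|\lesssim B_{md},\qquad\Big|f_\infty-\sum_{m\leq M}f_m\Big|\lesssim B_\kappa\quad(|\sigma|\leq1,\ z\geq z_1).
\label{weights}
\end{equation}
In the second, $\kappa$ is any number with $\Delta-1<\kappa<\min(\Delta,(M+1)d)$. To prove it, note that the difference has three parts.
\begin{itemize}
\item The first term of \eqref{reduction} and the change of lower limit contribute $O(\sigma^{2\nu-1})f_H$, which is $O(B_{2\nu})$.
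\item The remainder in the expansion of $b^{-2}$ is a function $R$ as above, with $q=\kappa$.
\item The remainder in the prefactor $b$ contributes terms $O(z^{-(M+1-i)d}B_{id})$ with $i\leq M$.
\end{itemize}
Each part is $O(B_\kappa)$.

For $z\geq z_1$ and $|\lambda|\leq1$, the same formulae show that \eqref{low} holds with error $O(\sigma^\epsilon z^K)$. It also holds for $f_m$, with $\psi_\infty$ replaced by $e_mz^{\nu+1/2-md}$. The coefficient is $e_m$ because the limits solve the static equation degree by degree, and this recursion has a unique solution for $md<2\nu$.

All of these estimates persist under $\mathcal D=\sigma\pp_\sigma-z\pp_z$. Indeed, $e^\vartheta f_\infty(e^{-\vartheta}z,e^\vartheta\sigma)$ is the solution $f_\infty$ for the potential $e^{-2\vartheta}V(e^{-\vartheta}z)$. This potential is holomorphic for small complex $\vartheta$, and satisfies \eqref{V} uniformly. The Wronskian remains non-zero, by the asymptotics at small and large $\sigma$ and by continuity in between. Our bounds thus hold uniformly in $\vartheta$, and Cauchy's inequality controls the $\vartheta$-derivatives.

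\subsection{Integrating Against the Source}

For a source away from $\cH$, $\hat F$ is entire in $\sigma n$ and bounded by $(1+|\sigma|)^{-K}e^{-|z|\re\sigma}$, which is all that we need. For a source close to $\cH$, write $x=(z+u)n'$ with $n'\in\mathbb H^p$. Then
\begin{equation}
\hat F=z^{p/2-2}\int\dd u\,\dd n'\,(1+\zeta u)^p\,e^{\sigma(z+u)\,n\cdot n'}\,S,
\end{equation}
where $S$ is smooth and compactly supported in $(u,n',\zeta)$, with $u>0$. The function $-n\cdot n'$ has a single critical point, a non-degenerate minimum with value $1$. Integration by parts in $u$ and stationary phase in $n'$ give, for any $K$,
\begin{equation}
|\hat F|\lesssim z^{p/2-2}\,e^{-\re\lambda}\,(1+|\lambda|)^{-p/2}(1+|\sigma|)^{-K}.
\label{Fbound}
\end{equation}
Acting on $\hat F$ with $\mathcal D$ or $\nabla_n$ amounts to acting on $S$ with the dilatation or a Lorentz generator. These are smooth across $\cH$, so \eqref{Fbound} persists. Under the $z$-integral, $\sigma\pp_\sigma$ acts as $\mathcal D-1$, as one sees by rescaling $z$. It is therefore enough to estimate the undifferentiated integrals.

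Rapid decay at large $|\sigma|$ follows from \eqref{Fbound}. For $|\sigma|\leq1$,
\begin{equation}
|\sigma|^{p/2}B_q\,|\hat F|\lesssim\begin{cases}|\sigma|^{\Delta-1}z^{\Delta-q-2}&|\lambda|\leq1,\\ |\sigma|^{q-1}z^{-2}&|\lambda|\geq1.\end{cases}
\end{equation}
For $q=md\leq\Delta-1$, the integral over $z$ is $O(|\sigma|^{md}(1+|\log|\sigma||))$, which gives \eqref{crude}.

For $q=\kappa$, both cases are bounded by $|\sigma|^{\Delta-1}z^{\Delta-\kappa-2}$, which is integrable. Split the integral at $z=|\sigma|^{-\delta}$, with $\delta$ small. The outer part is $O(|\sigma|^{\Delta-1+\delta(\kappa+1-\Delta)})$. In the inner part we may insert the $\sigma\to0$ limits, with an error $O(|\sigma|^{\Delta-1+\epsilon-K\delta})$. This proves \eqref{rem}.

\subsection{The First Logarithm}\label{app:log}

Assume the hypotheses of \eqref{afar}. Call a function \emph{regular} if, on compact ranges of $z$, it is a polynomial in $\sigma^2$ up to $O(\sigma^{d+\epsilon})$.

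We start at the flat end. Put $\psi^{(0)}=\psi_\infty$, and for $1\leq i\leq d/2$ let
\begin{equation}
2\nu\,\psi^{(i)}=\psi_\infty\int_0^z\psi_H\psi^{(i-1)}-\psi_H\int_{-\infty}^z\psi_\infty\psi^{(i-1)}.
\end{equation}
The integrals converge since $2i<2\mu$, and $\psi^{(i)}=O(|z|^{1/2-\mu+2i})$. The sum $\Sigma=\sum_i\sigma^{2i}\psi^{(i)}$ satisfies $(\pp_z^2-V-\sigma^2)\Sigma=-\sigma^{d+2}\psi^{(d/2)}$.

The ratio $f_\infty/f_\infty(0)$ is $O(|z|^{1/2-\mu})$ for $-1/|\sigma|\leq z\leq-1$, with the corresponding bound on its derivative. Its Wronskian with $\Sigma$ is therefore $O(\sigma^{2\mu})$ at $z=-1/|\sigma|$, and changes by $O(\sigma^{d+\epsilon})$ between there and $z=0$. It follows that $f_\infty'(0)/f_\infty(0)$ is regular, and hence so is $f_\infty/f_\infty(0)$.

At the horizon end, let $\mathcal E$ be the algebra of bounded functions on $z\geq z_1$ of the form
\begin{equation}
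\sum_{2i\leq d}u_i(z)\lambda^{2i}+\tilde u(z)\,\lambda^d\log\lambda+O(|\lambda|^{d+\epsilon}),
\end{equation}
with bounded coefficients. Since $2\nu>d$, both terms of $\cK/y$ in \eqref{volterra} have such expansions in $\sigma y$, without logarithms. The second term carries an extra factor $(z/y)^{2\nu}$.

It follows that $z^db_1\in\mathcal E$. Its only logarithm comes from integrating the $(\sigma y)^d$ term of $I_\nu K_\nu$, and equals $-\gamma\lambda^d\log\lambda$. Integration against $\cK\,y^{-2-2d}$ maps $\mathcal E$ boundedly into $z^{-2d}\mathcal E$. For large $z_1$, the Neumann series therefore gives $b-1-b_1\in z^{-2d}\mathcal E$.

The coefficient of $\sigma^d\log\sigma$ in $\sigma^{\nu-1/2}f_H$ must be a static solution. By its behaviour as $z\to\infty$, it equals $-\gamma$ times the leading term. Hence $(1+\gamma\sigma^d\log\sigma)\,\sigma^{\nu-1/2}f_H$ is regular. The Wronskian condition that normalises $f_\infty$ now gives \eqref{loglow}. Derivatives are controlled by complex dilatation, as before.

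\section{The Born Series on AdS}\label{app:born}

\subsection{Kernels}

Let $Z=-P\cdot P'$. On AdS we have $(\nabla Z)^2=Z^2-1$, $(\nabla\zeta)^2=\zeta^2$ and $\nabla\zeta\cdot\nabla Z=\zeta Z-\zeta'$, and both $Z$ and $\zeta$ satisfy $\Box_{\AdS}=d+1$. Hence
\begin{gather}
\cL\big(\zeta^kC(Z)\big)=\zeta^kL_kC-2k\,\zeta^{k-1}\zeta'\,\pp_ZC,\\
L_k=(Z^2-1)\pp_Z^2+(d+1+2k)Z\pp_Z+(k+\Delta)(k+d-\Delta).\nonumber
\end{gather}
The key point is that the Born kernels can be taken to be polynomials in $\zeta$ and $\zeta'$,
\begin{equation}
W_m=\sum_{k=0}^{md}\zeta^k\zeta'^{\,md-k}C_{mk}(Z).
\end{equation}
These satisfy the recursion \eqref{born} provided that
\begin{equation}
L_kC_{mk}=2(k+1)\,\pp_ZC_{m,k+1}+\sum_{i\geq1}U_i\,C_{m-i,\,k-id},
\label{ode}
\end{equation}
where coefficients outside the stated range vanish. We take $C_{00}$ to be the usual propagator \cite{BL}. It solves $L_0C_{00}=0$, and behaves as $(Z-1)^{-(d-1)/2}$ at $Z=1$ and as $Z^{-\Delta}$ at infinity. For $m\geq1$ we solve \eqref{ode} downwards from $k=md$.

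The operator $L_k$ is hypergeometric. Its solution regular at $Z=1$ behaves as $Z^{\Delta-d-k}$ at infinity, with a non-zero coefficient proportional to $\Gamma(2\nu)/[\Gamma(k+\Delta)\Gamma(\nu+\frac12)]$. A second solution decays as $Z^{-\Delta-k}$. We use variation of parameters with this pair on $(1,\infty)$. The integrals converge because $k<2\nu$. Induction gives, for $m\geq1$,
\begin{equation}
C_{mk}=O\big((Z-1)^{3/4-d/2}\big)\ \text{ at }Z=1,\qquad C_{mk}=O(Z^{-\Delta})\ \text{ at infinity}.
\label{Cbounds}
\end{equation}
For $k=0$ the right-hand side of \eqref{ode} is $O(Z^{-\Delta-1})$, so
\begin{equation}
C_{m0}=a_mZ^{-\Delta}+O(Z^{-\Delta-1})
\label{am}
\end{equation}
for some constant $a_m$. As iterated integrals of hypergeometric functions, the $C_{mk}$ are holomorphic off the cut $(-\infty,1]$, and have convergent expansions in powers and logarithms at $\pm1$ and $\infty$. The bounds therefore hold in the whole cut plane and may be differentiated.

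We work in the region $X^0>0$, which contains $\cH$ and the support of $S$, and on which global time ranges over $0<\tau<\pi$. Here two points are causally related precisely when $Z\leq1$. Define
\begin{equation}
\varphi^{(m)}(P)=\int\theta(\tau-\tau')\,[W_m]\,S(P')\,\dd V'_{\AdS},\qquad[C]=i\big(C(Z+i0)-C(Z-i0)\big).
\end{equation}
For $m=0$ this is the standard retarded solution. For $m\geq1$ the kernels satisfy the recursion away from $P=P'$. By \eqref{Cbounds}, each term in the recursion has scaling degree at most $d+\frac12$ at $P=P'$. A distribution of scaling degree less than the dimension $d+1$ has a unique extension of that degree \cite{BF}, so no contact terms arise and \eqref{born} holds. Each $\theta[C_{mk}]$ is invariant under isometries, so derivatives can be moved onto the source, and $\varphi^{(m)}$ is smooth.

\subsection{Late Times}

Let $R$ be the Euclidean norm of $P$. For large $R$, the function $Z/R$ of $P'$ has no critical points on the support of $S$, uniformly in $P$. If $C=O(Z^{-q})$ is one of the functions above, then $R^q|C(Z)|\lesssim|\operatorname{Im}(Z/R)|^{-K}$ for bounded $Z/R$.

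A family of holomorphic functions with such a uniform bound has boundary values that are uniformly bounded as distributions \cite[Theorem 3.1.11]{Hormander}. The integral of $[C]$ against a fixed test function is therefore $O(R^{-q})$. In particular,
\begin{equation}
|\varphi^{(m)}|\lesssim(1+|\zeta|)^{md}R^{-\Delta}.
\label{global}
\end{equation}

On $\cH$ at late times, $R\simeq w$ and $\theta(\tau-\tau')=1$. Moreover,
\begin{equation}
-Z/w=\zeta'+(X\cdot X'+\zeta w')/w=\zeta'+\cO(w^{-1}).
\end{equation}
The estimate just given also applies after acting with $w\pp_w$, $w^{-1}\pp_\zeta$ and $\nabla_n$. The terms of $W_m$ with $k\geq1$ thus contribute $\cO(w^{-\Delta-1})$, as does the remainder in \eqref{am}. For the leading term we use
\begin{equation}
[Z^{-\Delta}]=\frac{2\pi}{\Gamma(\Delta)}\,\frac{(-Z)_+^{-\Delta}}{\Gamma(1-\Delta)}.
\end{equation}
This gives \eqref{borntail}, with $2\pi a_m/\Gamma(\Delta)$ in place of $c_\Delta e_m$.

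\subsection{Matching to the Radial Problem}

By \eqref{global}, we may average $z^{-p/2}\varphi^{(m)}$ over $\vec x$ and take its Laplace transform in $t$, for any $\re\sigma>0$. The result solves the radial form of \eqref{born} on $z>0$. It is bounded as $z\to\infty$, and is $O(z^{\nu+1/2-md})$ as $z\to0$. Since $md<2\nu$, the latter is small compared with $z^{1/2-\nu}$, so these conditions fix the solution uniquely.

The part of degree $m$ in $\int f_H(z_>)f_\infty(z_<)\hat F\,\dd z'$, formed from $hb_i$ and $f_i$, has the same properties. The two therefore agree. The limit \eqref{abel} then gives
\begin{equation}
\hat\varphi^{(m)}_0=\Big(\frac\sigma{2\pi}\Big)^{p/2}\int f_m\,\hat F\,\dd z,
\label{match}
\end{equation}
as used in section \ref{sec:aretakis}.

It remains to find $a_m$, for which we may take $S$ supported in $\zeta>0$. On $\cH$ we have $Z=-n\cdot X'-w\zeta'$, so the Laplace transform of $[C_{m0}]$ in $w$ is a Hankel contour integral around the cut. By \eqref{am}, as $\sigma\to0$,
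\begin{equation}
\hat\varphi^{(m)}_0\simeq\frac{2\pi a_m}{\Gamma(\Delta)}\,\sigma^{\Delta-1}\int\zeta^{md-\Delta}S\,\dd V_{\AdS}.
\end{equation}
Equation \eqref{match} gives the same expression with coefficient $c_\Delta e_m$. Hence $2\pi a_m/\Gamma(\Delta)=c_\Delta e_m$, which completes the proof of \eqref{borntail}.

\end{document}
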